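# A short proof of the Ebenfelt–Xiao–Xu criterion for Bergman logarithmic flatness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebenfelt, Xiao and Xu answered a question of Lu and Tian by characterizing Bergman logarithmic flatness of a circle bundle in terms of the Tian–Yau–Zelditch–Catlin coefficients of its base. We give a short proof in full generality. Locally, the circle bundle is the boundary of a bounded, strongly pseudoconvex circular domain in $\mathbb C^{n+1}$, and the logarithmic term of that domain can be computed directly. Their localization theorem and coefficient relations follow as corollaries.

## 1. Introduction

### The theorem

Let $(L,h)$ be a positive line bundle over a complex manifold $M$ of dimension $n\ge1$, and let $\mathcal C_M$ be the canonical bundle. In a chart with a holomorphic frame $e$ of $L$, write $|e|_h^2=e^{-\phi}$. The induced Kähler metric is $g=(\phi_{i\bar j})$. Its volume form is $\det g\,d\mu$, where $\mu$ is Lebesgue measure.

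A section $s=f\,e^k\otimes dz$ of $L^k\otimes\mathcal C_M$ has pointwise norm given by $|s|^2=|f|^2e^{-k\phi}/\det g$. Let $H_k(M)$ be the Hilbert space of square-integrable holomorphic sections. The *Bergman function* is $B_k^M=\sum_j|s_j|^2$, where $(s_j)$ is an orthonormal basis of $H_k(M)$.

Let $D$ and $S$ be the unit disc and circle bundles of $\operatorname{pr}:L^*\to M$. An open set $\Sigma\subset S$ is *Bergman logarithmically flat* if the logarithmic coefficient in Fefferman's expansion vanishes to infinite order along $\Sigma$. The precise definition is recalled in §2.

**Theorem** (Ebenfelt–Xiao–Xu). *Suppose that $M$ admits a complete Kähler metric, not necessarily $g$.*

**(a)** *There are unique smooth functions $a_j$ on $M$ such that, for every $N$,*
$$B_k^M=\Big(\frac k\pi\Big)^n\sum_{j=0}^N a_jk^{-j}+O(k^{n-N-1})\qquad\text{in }C^\infty_{\rm loc}(M).\tag{1}$$

**(b)** *An open set $\Sigma\subset S$ is Bergman logarithmically flat if and only if $a_j=0$ on $\operatorname{pr}(\Sigma)$ for all $j\ge n+2$.*

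Part (b), with $\Sigma=S\cap\operatorname{pr}^{-1}(U)$, is the main theorem [EXX, Theorem 1.11]. Part (a) is [EXX, Proposition 1.5]. We prove both.

### Previous work

For compact $M$, part (a) is the classical expansion of Catlin and Zelditch [Ca, Ze]. Noncompact versions were obtained microlocally by Hsiao and Marinescu [HM]. Lu and Tian [LT] proved "only if" in (b) for compact $M$ and $\Sigma=S$, and asked about the converse.

The theorem was proved in [EXX], and that is the simplest earlier proof I know. Its summation method has since been applied to Szegő kernels by Ebenfelt, Xiao and Xu [EXX2] and by Palmieri and Shen [PS]. The latter also treat Sasakian manifolds, using the Boutet de Monvel–Sjöstrand parametrix. Hsiao, Huang and Li [HHL] have proved a localization theorem for unbounded domains in $\mathbb C^{n+1}$, using pseudolocal estimates for the $\bar\partial$-Neumann problem.

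### What is new

The contribution is the proof. It replaces each of the three main steps of [EXX].

1. **Passing from $S$ to a bounded domain.** In [EXX] this requires a new localization theorem for $D$. It is proved by a chain of three kernel comparisons, one of which uses Engliš's theorem [En] for nonsmooth pseudoconvex domains. Here the step is an exact identity of kernels (Lemma 2), and neither theorem is needed.

2. **The expansion on noncompact $M$.** In [EXX] the argument of [BBS] with approximate reproducing kernels is carried out again on $M$. Here one weighted $L^2$ inequality (Lemma 1) reduces (a) to the classical statement on $\mathbb P^n$.

3. **Computing the logarithmic term.** In [EXX] this uses changes of basis with recursively defined constants. Here we differentiate and integrate $1/(e^t-1)$ and obtain a closed formula (Lemma 3).

In §4 we deduce the coefficient relations of [EXX] in closed form, and its localization theorem for arbitrary open subsets of $D$. No result of [EXX] is used.

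The individual devices have precedents. The weight in Lemma 1 is an Agmon-type weight, as in [Del, BC]. Palmieri and Shen [PS] compare a germ with $\mathcal O(1)\to\mathbb P^n$ to identify the coefficients of a Szegő symbol. The blow-down of a disc bundle to a circular domain is classical; see [Eb] for $n=1$. The fibrewise series (6) is standard; see [Ca, EZ] and [EXX, Theorem 2.2]. What shortens the proof is that the projective model has a compact base and also gives a bounded domain in $\mathbb C^{n+1}$, so both classical expansions apply to it as they stand.

## 2. Classical inputs

We use three classical theorems. The first two are needed even to formulate the question of Lu and Tian.

For a complex manifold $X$ of dimension $n+1$, let $A^2(X)$ be the space of holomorphic $(n+1,0)$-forms with $\|\sigma\|^2=i^{(n+1)^2}\int_X\sigma\wedge\bar\sigma<\infty$. The *Bergman form* is $K_X=i^{(n+1)^2}\sum_j\sigma_j\wedge\bar\sigma_j$, where $(\sigma_j)$ is an orthonormal basis. It is biholomorphically invariant. For $X\subset\mathbb C^{n+1}$ it is the usual Bergman kernel on the diagonal, multiplied by $d\mu$.

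**(F) Fefferman's theorem** [Fe, BS]. *Let $G\subset\mathbb C^{n+1}$ be a bounded, strongly pseudoconvex domain with smooth boundary, and let $r$ be a defining function that is positive in $G$. Then*
$$K_G=(\Phi_G\,r^{-n-2}+\Psi_G\log r)\,d\mu,\qquad \Phi_G,\Psi_G\in C^\infty(\overline G).$$
*If $G_0\subset G$ is another such domain and coincides with $G$ near $p\in\partial G$, then $K_{G_0}-K_G$ is smooth up to the boundary near $p$.*

Call a smooth function *flat* if it vanishes to infinite order along the boundary. The coefficients of such an expansion are locally unique modulo flat functions. Indeed, suppose $\Phi r^{-n-2}+\Psi\log r=0$ and $\Psi$ is not flat. Along some normal segment we then have $\Phi\sim c\,r^m\log r$ with $c\ne0$, contradicting Taylor's formula. So $\Psi$ is flat, and hence so is $\Phi$. The ratio of two defining functions is smooth and positive, so $\Psi_G$ modulo flat functions does not depend on $r$.

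As in [EXX], a strongly pseudoconvex hypersurface is *Bergman logarithmically flat* if each of its points has a neighbourhood that, in holomorphic coordinates, is a piece of such a boundary $\partial G$ along which $\Psi_G$ is flat. By the second sentence of (F), the choice of coordinates and of $G$ does not matter.

**(T) The expansion on compact manifolds** ([Ca, Ze]; with a twisting bundle, [BBS] or [MM, Theorem 4.1.1]). *If $M$ is compact, then (1) holds. Moreover, $a_0=1$ and the $a_j$ are universal polynomials in the curvature of $g$ and its covariant derivatives.*

We use (T) only for positively curved metrics on $\mathcal O(1)\to\mathbb P^n$.

**(H) The Hörmander–Demailly estimate** [Dem, Chapter VIII, Theorem 6.1]. *Suppose that $M$ admits a complete Kähler metric. Let $F$ be a Hermitian holomorphic line bundle whose local weights $\varphi$ satisfy $(\varphi_{i\bar j})\ge cg$ for a constant $c>0$. Let $\beta$ be a smooth, compactly supported, $\bar\partial$-closed $(0,1)$-form with values in $F\otimes\mathcal C_M$. Then $\bar\partial u=\beta$ has a solution with*
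$$\int_M|u|^2\le c^{-1}\int_M|\beta|^2 .$$

Here and below, norms of forms and integrals over $M$ are taken with respect to $g$.

## 3. Proof of the theorem

### The Bergman function is local

**Lemma 1.** *Suppose that $M$ admits a complete Kähler metric, and let $V\subset M$ be a chart with a frame $e$ of $L$. Then $B_k^V-B_k^M=O(k^{-N})$ in $C^\infty_{\rm loc}(V)$ for every $N$.*

*Proof.* Fix a compact set $Q\subset V$ and a real function $\theta\in C_c^\infty(V)$ equal to $1$ near $Q$. Put $\psi=\varepsilon\sqrt k\,\theta$, where $\varepsilon>0$ is fixed so that $\varepsilon^2|\bar\partial\theta|^2\le1/8$. For large $k$, the metric $h^ke^{-\psi}$ on $L^k$ satisfies the hypothesis of (H) with $c=k/2$.

Let $v$ be an $L^2$ section of $L^k\otimes\mathcal C_M$ that is orthogonal to $H_k(M)$ and holomorphic on $V$. We claim that
$$I:=\int_M|v|^2e^{\psi}\le2\|v\|^2.\tag{2}$$
The section $w=(e^\psi-1)v$ is smooth and compactly supported, and $\bar\partial w=e^\psi\,\bar\partial\psi\otimes v$. By (H) there is $u$ with $\bar\partial u=\bar\partial w$ and
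$$\int_M|u|^2e^{-\psi}\le\frac2k\int_M|\bar\partial\psi|^2|v|^2e^{\psi}\le\frac I4 .$$
Since $\psi$ is bounded, $w-u$ belongs to $H_k(M)$, so it is orthogonal to $v$. By Cauchy–Schwarz,
$$I-\|v\|^2=\langle w,v\rangle=\langle u,v\rangle\le(I/4)^{1/2}I^{1/2}=I/2 .$$
This proves (2).

Write $v=f\,e^k\otimes dz$ on $V$. For large $k$, on the ball of radius $1/k$ about any $x\in Q$, we have $\psi=\varepsilon\sqrt k$ and $k\phi=k\phi(x)+O(1)$. The mean value inequality on this ball and (2) give
$$|f(x)|^2e^{-k\phi(x)}\le\delta_k\|v\|^2\quad(x\in Q),\qquad\text{where }\delta_k=Ck^{2n}e^{-\varepsilon\sqrt k}.\tag{3}$$

For $y\in V$, let $R_y^V\in H_k(V)$ and $R_y^M\in H_k(M)$ represent the functional $f\,e^k\otimes dz\mapsto f(y)$. Extend $R_y^V$ by zero to $M$ and put
$$v_y=R_y^V-R_y^M .$$
This section is holomorphic on $V$. It is orthogonal to $H_k(M)$, because both terms represent the same functional there.

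Let $\Delta(x,y)$ be the coefficient of $v_y$ at $x\in V$. It is the difference of the two reproducing kernels, so it is holomorphic in $(x,\bar y)$, and
$$B_k^V(x)-B_k^M(x)=\Delta(x,x)\,e^{-k\phi(x)}/\det g(x).\tag{4}$$
Since $v_y\perp R_x^M$, we also have
$$\Delta(x,y)=\langle v_y,R_x^V\rangle=\langle v_y,v_x\rangle .$$
For $y\in Q$, applying (3) to $v_y$ at $x=y$ gives $\|v_y\|^4e^{-k\phi(y)}\le\delta_k\|v_y\|^2$. Therefore
$$|\Delta(x,y)|\le\|v_x\|\,\|v_y\|\le\delta_k\,e^{k(\phi(x)+\phi(y))/2}\qquad(x,y\in Q).$$
By Cauchy's estimates on polydiscs of radius $1/k$, the derivatives of order $m$ of (4) are $O(k^m\delta_k)$ on compact subsets of the interior of $Q$. Since $Q$ is arbitrary, the lemma follows. ∎

### Every germ bounds a circular domain

Write points of $L^*$ over a chart as $\xi\,e^*(z)$, where $e^*$ is the dual frame. Then $D=\{|\xi|^2e^{\phi(z)}<1\}$ over that chart.

**Lemma 2.** *Every point of $M$ has a chart $V\subset\mathbb C^n$ and a frame of $L$ in which $\phi$ is the restriction of the weight $\phi'$, in the standard affine chart, of a positively curved metric $h'$ on $\mathcal O(1)\to\mathbb P^n$.*

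*Let $D'\subset\mathcal O(-1)$ be the disc bundle of $h'$. The blow-down map $(z,\xi)\mapsto(\xi,\xi z)$ identifies $D'$ minus its zero section with $G\setminus\{0\}$, where $G\subset\mathbb C^{n+1}$ is a bounded, strongly pseudoconvex domain with smooth boundary. Under this identification, $K_{D'}=K_G$.*

*Proof.* Centre the coordinates at the given point. A change of frame removes the pluriharmonic part of the second-order Taylor polynomial of $\phi$. After a linear change of coordinates, $\phi=|z|^2+O(|z|^3)$.

Let $\phi_0=\log(1+|z|^2)$ be the Fubini–Study weight, and let $\chi\in C_c^\infty(\mathbb C^n)$ be real and equal to $1$ near $0$. For small $\eta>0$ put
$$\phi'=\phi_0+\chi(z/\eta)\,(\phi-\phi_0).$$
Since $\phi-\phi_0=O(|z|^3)$, the last term has $C^2$ norm $O(\eta)$. It is supported near $0$. So for small $\eta$, the weight $\phi'$ defines a positively curved metric on $\mathcal O(1)$, and $\phi'=\phi$ on a neighbourhood $V$ of $0$.

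The complement of the zero section in $\mathcal O(-1)$ is $\mathbb C^{n+1}\setminus\{0\}$. There the squared dual norm is a smooth positive function $q$ with $q(\lambda Z)=|\lambda|^2q(Z)$. Hence $G=\{0\}\cup\{q<1\}$ is a bounded domain with smooth boundary. Its boundary is the circle bundle of $h'$, which is strongly pseudoconvex because $h'$ is positively curved.

Square-integrable holomorphic top forms extend across proper analytic subsets. Thus $A^2(D')=A^2(G\setminus\{0\})=A^2(G)$, and the Bergman forms agree. ∎

### Summing along the fibres

Off the zero section of $L^*$, put $t=-\log(|\xi|^2e^{\phi})$. This is a defining function for $S$, positive inside $D$. Also put
$$T=2^{n+1}e^{\phi}\det g\;d\mu(z,\xi).$$
This is the canonical top form of [EXX]. It is globally defined, being a constant times the product of the volume form of $g$ and the Hermitian area form of the fibres.

We regard rotation-invariant functions on $D$, off the zero section, as functions of $(x,t)\in M\times(0,\infty)$. The sign $\equiv$ means equality modulo functions that are smooth up to $t=0$.

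**Lemma 3.** *Suppose that (1) holds on $M$. By Borel's lemma, choose $A\in C^\infty(M\times\mathbb R)$ whose Taylor series at $t=0$ is*
$$\sum_{m\ge0}a_{n+2+m}(x)\,\frac{(-t)^m}{m!}.$$
*Then*
$$(2\pi)^{n+1}e^{-t}\,\frac{K_D}{T}\ \equiv\ \sum_{j=0}^{n+1}\frac{(n+1-j)!\,a_j}{t^{\,n+2-j}}\ -\ A\log t.\tag{5}$$

*Proof.* Expand a holomorphic top form on $D$ along the fibres:
$$\sigma=\sum_{k\ge1}f_k(z)\,\xi^{k-1}dz\wedge d\xi .$$
Under a change of chart and frame, $\xi^{k-1}dz\wedge d\xi$ transforms like $e^k\otimes dz$. So the $k$-th terms correspond exactly to global holomorphic sections $s_k=f_k\,e^k\otimes dz$.

The powers of $\xi$ are orthogonal on the disc $|\xi|^2<e^{-\phi}$, and the integral of $|\xi|^{2k-2}$ over it is $\pi e^{-k\phi}/k$. Hence
$$\|\sigma\|^2=2^{n+1}\pi\sum_{k\ge1}\|s_k\|^2/k .$$
Orthonormal bases of the spaces $H_k(M)$, multiplied by $(k/(2^{n+1}\pi))^{1/2}$, therefore give an orthonormal basis of $A^2(D)$. Summing over this basis, we obtain
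$$(2\pi)^{n+1}e^{-t}\,\frac{K_D}{T}=\sum_{k\ge1}\pi^nk\,B_k^M\,e^{-kt}.\tag{6}$$

For $p\in\mathbb Z$ let $E_p(t)=\sum_{k\ge1}k^pe^{-kt}$. Then $E_p'=-E_{p+1}$ and $E_0=1/(e^t-1)\equiv1/t$. Repeated differentiation and integration give, for $m\ge0$,
$$E_m\equiv\frac{m!}{t^{m+1}},\qquad E_{-1-m}\equiv-\frac{(-t)^m}{m!}\log t.\tag{7}$$

Fix $N\ge0$. By (1),
$$\pi^nk\,B_k^M=\sum_{j=0}^{n+2+N}a_jk^{n+1-j}+O(k^{-N-2})\qquad\text{in }C^\infty_{\rm loc}(M).$$
Insert this in (6). The remainder contributes a function of class $C^N$ up to $t=0$, since after at most $N$ differentiations the terms of its series are $O(k^{-2})$. The other terms contribute $\sum_{j\le n+2+N}a_jE_{n+1-j}$.

By (7), this last sum is congruent to the right side of (5) with $A$ replaced by its Taylor polynomial of degree $N$ in $t$. That replacement changes the right side by $t^{N+1}\log t$ times a smooth function, which is again $C^N$. So the difference of the two sides of (5) is $C^N$ up to $t=0$ for every $N$. ∎

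### Conclusion

Fix a point of $M$, and take $V,h',D',G$ from Lemma 2. By (T), the expansion (1) holds for $(\mathbb P^n,h')$, with coefficients $a_j'$.

**(a)** The function $B_k^V$ depends only on $\phi|_V=\phi'|_V$. Lemma 1, applied to $M$ and to $\mathbb P^n$, gives
$$B_k^M-B_k^{\mathbb P^n}=O(k^{-N})\quad\text{in }C^\infty_{\rm loc}(V)\text{ for every }N.$$
So (1) holds on $V$ with $a_j=a_j'$. Coefficients of an asymptotic expansion are unique, so these local functions patch together on $M$. They are the universal polynomials of (T).

**(b)** In the holomorphic coordinates $(\xi,\xi z)$, the part of $S$ over $V$ is an open piece of $\partial G$. We may therefore test logarithmic flatness there with $K_G=K_{D'}$.

Apply Lemma 3 to $(\mathbb P^n,h')$, and compare (5) with (F). By the uniqueness noted in §2, $\Psi_G$ equals $A$ times a nowhere vanishing smooth function, modulo flat functions. Over $V$, the Taylor coefficients of $A$ at $t=0$ are $(-1)^ma_{n+2+m}/m!$.

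Thus $\Psi_G$ is flat along $\Sigma\cap\operatorname{pr}^{-1}(V)$ if and only if every $a_{n+2+m}$, $m\geq 0$, vanishes on $\operatorname{pr}(\Sigma)\cap V$. The sets $V$ cover $M$, so (b) follows. ∎

## 4. The coefficient relations and the localization theorem

We now recover the remaining analytic results of [EXX]. They were not needed above. Assume that $M$ admits a complete Kähler metric, and put $\overline D=D\cup S$ and $\rho=1-|\xi|^2e^{\phi}=1-e^{-t}$.

**Corollary 4** (cf. [EXX, Corollary 1.4 and Theorem 1.9]). *There are $\Phi,\Psi\in C^\infty(\overline D)$, unique modulo flat functions, such that*
$$K_D=(\Phi\rho^{-n-2}+\Psi\log\rho)\,T.$$
*With $t=-\log(1-\rho)$, their Taylor series along $S$ satisfy*
$$(2\pi)^{n+1}\Phi=\frac{\rho^{n+2}}{1-\rho}\sum_{j=0}^{n+1}\frac{(n+1-j)!\,a_j}{t^{\,n+2-j}}+O(\rho^{n+2}),$$
$$(2\pi)^{n+1}\Psi\sim-\frac1{1-\rho}\sum_{m\ge0}\frac{a_{n+2+m}}{m!}\,\big(\log(1-\rho)\big)^m .$$

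*Let $\alpha_j$ (for $j\le n+1$) and $\beta_j$ be the coefficients of $\rho^j$ in $\Phi$ and $\Psi$. Then $\alpha_j$ is a linear combination of $a_0,\dots,a_j$, and $\beta_j$ is a linear combination of $a_{n+2},\dots,a_{n+2+j}$. At every point of $M$,*
$$\beta_0=\dots=\beta_j=0\iff a_{n+2}=\dots=a_{n+2+j}=0 .$$
*In particular, $\Psi$ is flat along an open set $\Sigma\subset S$ if and only if $\Sigma$ is Bergman logarithmically flat.*

*Proof.* By part (a), Lemma 3 applies to $M$. Choose $A$ to vanish for $t\ge1$, and define
$$\Psi=-(2\pi)^{-n-1}e^tA,\qquad\Phi=\rho^{n+2}\,(K_D/T-\Psi\log\rho),$$
with $\Psi=0$ near the zero section. Since $t/\rho$ is smooth and positive near $S$, formula (5) shows that $\Phi$ is smooth up to $S$ and gives both expansions. Uniqueness was noted in §2.

Because $t=\rho+O(\rho^2)$, the relations between the coefficients are triangular. The coefficient of $a_{n+2+j}$ in $\beta_j$ is $(-1)^{j+1}/((2\pi)^{n+1}j!)\neq0$, which gives the equivalence. The last assertion follows from part (b). ∎

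**Corollary 5** (cf. [EXX, Theorem 1.2]). *Let $\Omega\subset D$ and $W\subset L^*$ be any open sets with $W\cap\Omega=W\cap D$. Then $K_\Omega-K_D$ extends smoothly to $W\cap\overline D$.*

In [EXX], $\Omega$ is assumed relatively compact and strongly pseudoconvex with smooth boundary.

*Proof.* Fix $p\in W\cap S$, and take the model of Lemma 2 at $\operatorname{pr}(p)$. Since $a_j=a_j'$ on $V$, formula (5) for $M$ and for $\mathbb P^n$ shows that $K_D-K_G$ is smooth up to $S$ near $p$.

Choose a small strongly pseudoconvex domain $G_0\subset\Omega$ with smooth boundary that coincides with $D$ near $p$, and whose closure lies over $V$ and avoids the zero section. By (F), $K_{G_0}-K_G$ is smooth up to $S$ near $p$. Hence so is $K_{G_0}-K_D$.

For $X=G_0,\Omega,D$, write $K_X=\kappa_X\,d\mu$ in the coordinates $(z,\xi)$. For $x\in G_0$ and fixed $N$, form the Hermitian matrix
$$J_X(x)=\big(\partial^\alpha\bar\partial^\beta\kappa_X(x)\big)_{|\alpha|,|\beta|\le N}.$$
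The number $\sum c_\alpha\bar c_\beta\,\partial^\alpha\bar\partial^\beta\kappa_X(x)$ is $2^{n+1}$ times the squared norm of the functional
$$f\,dz\wedge d\xi\longmapsto\sum c_\alpha\partial^\alpha f(x)$$
on $A^2(X)$. This norm cannot increase when $X$ is enlarged, because restriction of forms is a contraction. Since $G_0\subset\Omega\subset D$, we get
$$0\le J_\Omega-J_D\le J_{G_0}-J_D .$$
The right side is bounded near $p$ for every $N$. So every derivative of $\kappa_\Omega-\kappa_D$ is bounded in $D$ near $p$. As $S$ is smooth, this function extends smoothly up to $S$ there. ∎
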